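\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\MM{{\mathfrak M}}
\def\NN{{\mathfrak N}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\fa{{\mathfrak a}}
\def\Rees{{\mathcal R}}
\def\ERees{\widehat{\mathcal R}}
\def\OO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cJ{{\mathcal J}}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\depth}{depth}

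\begin{document}

\title[Canonical classes of Rees algebras]{Canonical classes of Rees algebras\\ and the Cohen--Macaulay hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the formula of Bruns and Restuccia for the canonical class
to normalized Rees algebras over regular domains, with no condition
on the Rees valuations and no ground field. The resulting numerical
criterion for the Gorenstein property needs no Cohen--Macaulay
hypothesis if the base ring has dimension at most $4$, and it fails
without this hypothesis from dimension $5$ on. Our examples answer a
question of Heinzer, Kim and Ulrich in the negative.
\end{abstract}

\maketitle

Building on work of Herzog and Vasconcelos \cite{HV}, Bruns and
Restuccia \cite[Theorem 2.3]{BR} determined the canonical class of a
normal Rees algebra $\Rees$ over a regular domain $R$, and they read
off from it when $\Rees$ is Gorenstein. They assume that $R$ is
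essentially of finite type over a field, that each Rees valuation
$v_i$ of the ideal $I$ is the $\pp_i$-adic valuation of its center
$\pp_i$, and that $\Rees$ is Cohen--Macaulay. In this paper we find
out which of these hypotheses are needed. For the normalized Rees
algebra of an ideal of height at least $2$, provided only that the
normalization is finite, one has
$$
[\omega_\Rees]=\sum_{i=1}^t (d_i-k_i)[P_i],\qquad
d_i=v_i(I),\quad k_i=\length\Omega_{V_i/R}.
$$
Here $V_i$ is the valuation ring of $v_i$, and $P_i$ is the
corresponding divisorial prime ideal of $\Rees$. The inequality
$k_i\ge\htt\pp_i-1$ always holds, and it is an equality only for the
adic valuation. So the formula of \cite{BR} is valid precisely under
the condition on the valuations imposed there.

This first step is close to known results. Descriptions of
$\omega_\Rees$ by the canonical sheaf of the blowup appear in Tomari
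and Watanabe \cite{TW} and in Hyry and Smith \cite{HS}. The numbers
$k_i$ are the discrepancies used by Lipman and Sathaye \cite{LS,Li2}.
Variants of the formula for monomial valuations and for algebras that
are not Cohen--Macaulay are indicated in \cite[Remark 2.6]{BR}.

Our main result concerns the Gorenstein criterion, where the
Cohen--Macaulay hypothesis is much harder to remove. We prove that
$$
\Rees\text{ is Gorenstein}\quad\Longleftrightarrow\quad
d_i=k_i\ \text{ for all } i
$$
whenever $\dim R\le 4$, in equal or mixed characteristic (Theorem
\ref{main}). More generally, if $R$ is local, $k_i=cd_i$ for an
integer $c$ and all $i$, and $\dim R\le c+3$, then $\Rees$ is
Cohen--Macaulay and the extended Rees algebra is Gorenstein. Both
bounds are optimal. Already the third symbolic power of the ideal of
twelve suitable lines in $5$-space violates the criterion, although
it satisfies all the other hypotheses of \cite{BR} (Theorem
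\ref{Hesse}).

Heinzer, Kim and Ulrich \cite[Question 4.11]{HKU} asked whether a
quasi-Gorenstein extended Rees algebra of an $\mm$-primary ideal in a
Gorenstein local ring $(R,\mm)$ must be Gorenstein. This is true in
dimension $1$, for pseudo-rational rings of dimension $2$
\cite[Corollary 4.12]{HKU}, and for certain monomial ideals and almost
complete intersections (Y.~Kim \cite{Ki}). As noted in \cite{Ki}, an
example of Huckaba and Huneke \cite[Example 4.7]{HH} shows that it
fails for ideals that are not $\mm$-primary. To our knowledge the
question itself has remained open. We give counterexamples over every
field (Theorem \ref{Primary}). One lives in a complete intersection
of dimension $2$, and one is a normal ideal in a regular local ring
of dimension $5$. In both settings the dimension is the least
possible.

\section{Rees valuations and their discrepancies}

Let $R$ be a regular Noetherian domain with quotient field $Q$, and
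let $I$ be a proper ideal of height at least $2$. We write
$\overline{I^n}$ for the integral closure of $I^n$, with
$\overline{I^n}=R$ for $n\le0$, and put
$$
\Rees=\bigoplus_{n\ge0}\overline{I^n}T^n,\qquad
\ERees=\bigoplus_{n\in\ZZ}\overline{I^n}T^n.
$$
Throughout we assume that $\Rees$ is finite over $R[IT]$. This is
automatic if $R$ is excellent, if $R$ is local \cite{Re}, or if $I$
is \emph{normal}, that is, $I^n=\overline{I^n}$ for all $n$. The
normalized blowup is $\pi:X=\Proj\Rees\to\Spec R$. The sheaf
$L=I\OO_X$ is invertible, ample and generated by $I$, and
$H^0(X,L^n)=\overline{I^n}$ for all $n\in\ZZ$. (For $n<0$ this uses
$\htt I\ge2$.)

Let $P_1,\dots,P_t$ be the height $1$ prime ideals of $\Rees$ that
contain $I$. None of them contains $IT$, for otherwise it would
properly contain the nonzero prime ideal $\Rees_+$. Hence $P_i$
defines a prime divisor $E_i$ on $X$. The local ring $V_i$ of $X$ at
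$E_i$ is a discrete valuation ring of $Q$, essentially of finite type
over $R$. Its normalized valuation $v_i$ is a \emph{Rees valuation}
of $I$. We set $d_i=v_i(I)$ and $\pp_i=P_i\cap R$, so that
$L=\OO_X(-\sum d_iE_i)$.

Choose $a\in I$ with $aT\notin P_i$. The ring
$\Rees[(aT)^{-1}]=\ERees[(aT)^{-1}]$ is a Laurent polynomial ring in
$aT$ over its degree $0$ component. Therefore
\begin{equation}\label{local}
\Rees_{P_i}=V_i[aT]_{\mm_iV_i[aT]},
\end{equation}
where $\mm_i$ is the maximal ideal of $V_i$. In particular the
valuation of $\Rees_{P_i}$ extends $v_i$ and takes the value $-d_i$
on $T$. Moreover $P_i$ determines a prime ideal $\widehat P_i$ of
$\ERees$ with the same localization.

The following lemma collects standard facts; compare
\cite[Section 1]{BR}.

\begin{lemma}\label{Classes}
\begin{itemize}
\item[(a)] The localizations of $\Rees$ at the height $1$ primes
other than the $P_i$ are those of $R[T]$ at its height $1$ primes.
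The same holds for $\ERees$, the $\widehat P_i$ and $R[T,T^{-1}]$.
\item[(b)] Let $R$ be local. The class $\sum w_i[P_i]\in\Cl(\Rees)$
is that of an invertible ideal if and only if all $w_i$ vanish. The
class $\sum w_i[\widehat P_i]\in\Cl(\ERees)$ is that of an invertible
ideal if and only if $(w_1,\dots,w_t)\in\ZZ\,(d_1,\dots,d_t)$.
\item[(c)] Let $u_1,\dots,u_s$ be normalized discrete valuations of
$Q$ that are nonnegative on $R$, and let $e_1,\dots,e_s$ be positive
integers. Suppose that
$I^n=\{x\in R:u_j(x)\ge ne_j\text{ for all }j\}$ for every $n\ge0$.
Then $I$ is normal, and each pair $(v_i,d_i)$ is one of the pairs
$(u_j,e_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Outside $V(I)$ the rings $\Rees$ and $\ERees$ agree with $R[T]$
and $R[T,T^{-1}]$, and no height $1$ prime of the latter rings
contains $I$. It remains to show that a height $1$ prime $P$ of
$\ERees$ containing $I$ is one of the $\widehat P_i$. Such a prime
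contains $T^{-1}$. If it also contained $IT$, it would properly
contain the nonzero prime $(P\cap R)R[T,T^{-1}]\cap\ERees$. So
$aT\notin P$ for some $a\in I$, and $P$ comes from $\Rees$.

(b) Both rings have a unique maximal graded ideal, so their
invertible graded ideals are principal \cite[1.5.15]{BH}. By (a), an
element whose divisor involves only the $P_i$ is a unit of $R[T]$,
hence a unit of $R$. In the case of $\ERees$ it is a unit of $R$
times a power of $T$, and $T^{-1}$ has the divisor
$\sum d_i\widehat P_i$.

(c) Extend $u_j$ to $Q(T)$ by
$u_j(\sum x_nT^n)=\min_n(u_j(x_n)-ne_j)$. Then $R[IT]$ is the
intersection of $R[T]$ with the valuation rings of these extensions,
so it is normal. Every localization of a Krull domain at a height $1$
prime occurs in each defining family of discrete valuation rings
\cite[Theorem 12.3]{Ma}. Since $\Rees_{P_i}$ does not contain $T$, it
is the valuation ring of one of the $u_j$.
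\end{proof}

Let $V$ be a discrete valuation ring with $R\subset V\subset Q$ that
is essentially of finite type over $R$, and let $v$ be its normalized
valuation. Its \emph{discrepancy} is
$$
k_R(v)=\length_V\Omega_{V/R},
$$
and we abbreviate $k_i=k_R(v_i)$. The way to compute this number goes
back to \cite{LS,Li2}. We include the short proof.

\begin{proposition}\label{Disc}
\begin{itemize}
\item[(a)] If $R\subset R'\subset V$, with $R'$ regular and
essentially of finite type over $R$, then
$k_R(v)=\length(\Omega_{R'/R}\otimes V)+k_{R'}(v)$.
\item[(b)] Let $\pp$ be the center of $v$ on $R$. Then
$k_R(v)\ge\htt\pp-1$, with equality if and only if $v$ is the
$\pp$-adic valuation.
\item[(c)] Let $R=K[x_1,\dots,x_m]$, $K$ a field, and let $v$ be the
monomial valuation with weights $v(x_j)=a_j\ge0$, where
$\gcd(a_1,\dots,a_m)=1$. Then $k_R(v)=a_1+\dots+a_m-1$.
\end{itemize}
\end{proposition}

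\begin{proof}
(a) Localize $R'$ at the center of $v$, and write it as a quotient of
a localization of $R[Y_1,\dots,Y_m]$. As both rings are regular, the
kernel is generated by a regular sequence. The sequence has length
$m$ because $R'$ is birational over $R$. In the same way $V$ has a
presentation over $R'$ with as many equations as variables. Combining
the two presentations, we obtain $\Omega_{V/R}$ as the cokernel of a
block triangular square matrix. Its diagonal blocks present
$\Omega_{R'/R}\otimes V$ and $\Omega_{V/R'}$. Now take the values of
the determinants.

(b) We may assume that $R$ is local with maximal ideal $\pp$, of
height $h$. If $h=1$, then $V=R$ and the claim is clear. Let $h\ge2$,
and choose regular parameters $x_1,\dots,x_h$ with $v(x_1)=v(\pp)$.
The ring
$$
R'=R[x_2/x_1,\dots,x_h/x_1]=R[Y_2,\dots,Y_h]/(x_1Y_j-x_j:j\ge2)
$$
is regular, and $\Omega_{R'/R}=(R'/x_1R')^{h-1}$. By (a),
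\begin{equation}\label{recursion}
k_R(v)=(h-1)v(\pp)+k_{R'}(v)\ge h-1.
\end{equation}
If equality holds, then $k_{R'}(v)=0$. The inequality just proved,
applied to $R'$, shows that the center of $v$ on $R'$ has height $1$.
It contains the prime element $x_1$. So $V=R'_{(x_1)}$, which is the
ring of the $\pp$-adic valuation. The converse follows from
\eqref{recursion}.

(c) If only one weight $a_j$ is positive, then $V=R_{(x_j)}$ and
$k_R(v)=0$. Otherwise we may assume $0<a_1\le a_2$. The valuation $v$
is monomial on $R'=K[x_1,x_2/x_1,x_3,\dots,x_m]$, with $a_2$ replaced
by $a_2-a_1$, and $\Omega_{R'/R}=R'/x_1R'$. Now use (a) and induction
on $\sum a_j$.
\end{proof}

Iterating \eqref{recursion} computes the discrepancy of an arbitrary
$v$ in finitely many steps. One gets
$k_R(v)=\sum_j(\dim R_j-1)v(\nn_j)$, where $(R_j,\nn_j)$ runs through
$R_\pp$ and its successive quadratic transforms along $v$.

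\section{The canonical class}

Let $Y$ be a normal integral scheme, quasi-projective over $R$. Embed
it as a closed subscheme of codimension $e$ in a smooth $R$-scheme
$Z$, and put
$$
\omega_Y=\mathcal{E}xt^e_Z(\OO_Y,\det\Omega_{Z/R}).
$$
This is a reflexive sheaf of rank $1$, independent of the embedding.
Since $Z$ is regular, its stalks are canonical modules of the local
rings of $Y$. One calls $Y$ \emph{quasi-Gorenstein} if $\omega_Y$ is
invertible. Thus $Y$ is Gorenstein if and only if it is
quasi-Gorenstein and Cohen--Macaulay.

Every coherent sheaf $M$ on $Y$ has a determinant class
$[M]\in\Cl(Y)$. It is additive in exact sequences, it is not affected
by changes in codimension at least $2$, and for a reflexive sheaf of
rank $1$ it is the isomorphism class. In the affine case
$Y=\Spec S$ one therefore has $[S/P]=-[P]$ for every height $1$ prime
$P$. The next lemma is a relative form of an argument used in
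\cite{HV} and \cite{BR}.

\begin{lemma}\label{Omega}
If $Y$ is smooth over $R$ at its generic point, then
$[\omega_Y]=[\Omega_{Y/R}]$.
\end{lemma}

\begin{proof}
Let $\cJ$ be the ideal sheaf of $Y$ in $Z$. Since $Y$ is regular in
codimension $1$, we may remove a closed subset of codimension at
least $2$ and assume that $\cJ$ is locally generated by regular
sequences. Then
$\omega_Y=\det(\cJ/\cJ^2)^{-1}\otimes\det\Omega_{Z/R}$. The sequence
$$
0\to\cJ/\cJ^2\to\Omega_{Z/R}\otimes\OO_Y\to\Omega_{Y/R}\to0
$$
is exact on the left, because it is so at the generic point and
$\cJ/\cJ^2$ is locally free. The claim follows by additivity.
\end{proof}

\begin{theorem}\label{Formula}
Let $R$ be a regular domain and $I$ an ideal of height at least $2$
for which $\Rees$ is finite over $R[IT]$. Then
$$
[\omega_\Rees]=\sum_{i=1}^t(d_i-k_i)[P_i],\qquad
[\omega_{\ERees}]=-\sum_{i=1}^t k_i[\widehat P_i],\qquad
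\omega_X\cong\OO_X\Bigl(\sum_{i=1}^t k_iE_i\Bigr).
$$
\end{theorem}

\begin{proof}
The derivation $T\,\partial/\partial T$ induces a linear map
$\epsilon:\Omega_{\Rees/R}\to\Rees$, which we examine at the height
$1$ primes $P$. If $P$ is not among the $P_i$, then $\Rees_P$ is a
localization of $R[T]$, so $\epsilon_P$ is injective with image
$T\Rees_P$. This image is the unit ideal unless $P=\Rees_+$. If
$P=P_i$, then \eqref{local} gives
$$
(\Omega_{\Rees/R})_{P_i}=(\Omega_{V_i/R}\otimes\Rees_{P_i})
\oplus\Rees_{P_i}\,d(aT).
$$
The map $\epsilon$ kills the first summand, which has length $k_i$,
and it sends $d(aT)$ to the unit $aT$. By Lemma \ref{Omega},
$$
[\omega_\Rees]=[\Rees_+]-\sum k_i[P_i].
$$
The divisor of $T$ is $\Rees_+-\sum d_iP_i$, and the first formula
follows.

The same computation applies to $\ERees$, except that $\epsilon$ is
now surjective at all height $1$ primes. Finally, $\Omega_{X/R}$ has
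length $k_i$ at $E_i$ and vanishes at the other points of
codimension $1$. This gives the third formula.
\end{proof}

\begin{corollary}\label{QG}
\begin{itemize}
\item[(a)] A divisorial ideal of class $\sum(d_i+1-\htt\pp_i)[P_i]$
is a canonical module of $\Rees$ if and only if $v_i$ is the
$\pp_i$-adic valuation for every $i$.
\item[(b)] $\Rees$ is quasi-Gorenstein if and only if $d_i=k_i$ for
all $i$.
\item[(c)] Let $R$ be local. Then $\ERees$ is quasi-Gorenstein if and
only if there is an integer $c$ with $k_i=cd_i$ for all $i$. In this
case $c\ge1$ and $\omega_X\cong L^{-c}$.
\end{itemize}
\end{corollary}

\begin{proof}
Canonical modules are unique up to an invertible factor. Parts (a)
and (b) follow from Theorem \ref{Formula} by localizing at each
$\pp_i$ and applying Lemma \ref{Classes}(b); for (a) one also uses
Proposition \ref{Disc}(b). Part (c) follows in the same way, and
$c\ge1$ because $k_i\ge\htt\pp_i-1\ge1$.
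\end{proof}

\section{The Gorenstein property}

We must now decide when the numerical conditions of Corollary
\ref{QG} force the Cohen--Macaulay property. The plan is to cut $X$
down to a surface, where a vanishing theorem is available in every
characteristic, and to lift the vanishing back to $X$. The result we
need is due to Lipman \cite[Theorem 2.3]{Li1}.

\begin{theorem}[Lipman]\label{GR}
Let $A$ be a normal local domain of dimension $2$ with a dualizing
complex, and let $W\to\Spec A$ be projective and birational, with $W$
normal. Then $H^1(W,\omega_W)=0$.
\end{theorem}

Until further notice $(R,\mm)$ is local of dimension $r$. Let
$I=(b_1,\dots,b_m)$, choose indeterminates $t_{pq}$ for
$1\le p\le r-1$ and $1\le q\le m$, and set
$$
R'=R[t]_{\mm R[t]},\qquad a_p=\sum_q t_{pq}b_q.
$$
For $1\le j\le r$ let $X_j$ be the zero scheme of the sections
$a_1,\dots,a_{r-j}$ of $L$ on $X_r=X\times_RR'$. We denote the closed
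fibers of $X$ and of $X_r$ by the same letter $F$, and we omit
restrictions and pullbacks of $L$ from the notation.

Since the $b_q$ generate $L$, the scheme $X_j$ is a localization of a
vector bundle over $X$, namely of the kernel of a surjection
$\OO_X^{m(r-1)}\to L^{\oplus(r-j)}$. This has the following
consequences.
\begin{itemize}
\item[(i)] $X_j$ is integral and normal (or empty, in which case the
statements below about $X_j$ are trivial), and
$\omega_{X_j}\cong\omega_X\otimes L^{r-j}$.
\item[(ii)] The generic point of $X_j$ does not lie over $V(I)$. So
$X_j$ maps birationally onto its image in $\Spec R'$.
\item[(iii)] The $a_p$ form a regular sequence. In particular there
are exact sequences
\begin{equation}\label{restrict}
0\to L^{n-1}|_{X_j}\to L^n|_{X_j}\to L^n|_{X_{j-1}}\to0.
\end{equation}
\end{itemize}
By the dimension formula, the local rings of $X_r$ at its closed
points have dimension $r$. So those of $X_j$ have dimension $j$.

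Let $\omega^\bullet_{X_j}$ be the dualizing complex of $X_j$ relative
to $R'$, shifted so that its lowest cohomology sheaf $\omega_{X_j}$
sits in degree $0$. Grothendieck duality and local duality \cite{Ha}
give
\begin{equation}\label{dual}
H^i_F(X_j,L^{-n})\cong
\HH^{j-i}(X_j,\omega^\bullet_{X_j}\otimes L^n)^\vee,
\end{equation}
where $^\vee$ is the Matlis dual. The same holds for $X$ over $R$,
with $j=r$.

Part (b) of the next lemma is a version of a theorem of Itoh
\cite{It}, from whom we also take the use of generic elements.

\begin{lemma}\label{Surface}
\begin{itemize}
\item[(a)] $H^i(X_2,\omega_{X_2}\otimes L^n)=0$ for $i\ge1$ and
$n\ge0$.
\item[(b)] $H^1_F(X_j,L^n)=0$ for $2\le j\le r$ and $n\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (ii), the closed fiber of $X_2$ has dimension at most $1$, and
that of $X_1$ is finite. So only $i=1$ needs attention, and $X_1$ is
affine. The ring $A=H^0(X_2,\OO_{X_2})$ is a normal domain, finite
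over $R'$, and $X_2\to\Spec A$ is birational. Its localizations at
maximal ideals have dimension $2$ by the dimension formula. Hence
Theorem \ref{GR} settles the case $n=0$. Now tensor \eqref{restrict}
with $\omega_{X_2}$. Since $X_1$ is affine, the maps
$$
H^1(X_2,\omega_{X_2}\otimes L^{n-1})\to
H^1(X_2,\omega_{X_2}\otimes L^n)
$$
are surjective, and the claim follows for all $n\ge0$.

(b) The normal surface $X_2$ is Cohen--Macaulay, so the case $j=2$
follows from (a) and \eqref{dual}. Let $j\ge3$. By induction and
\eqref{restrict}, the map $H^1_F(X_j,L^{n-1})\to H^1_F(X_j,L^n)$ is
surjective for $n\le0$. It is therefore enough to treat $n\ll0$. In
that range, by \eqref{dual} and Serre vanishing, $H^1_F(X_j,L^n)$ is
dual to $H^0(X_j,\mathcal H^{j-1}(\omega^\bullet_{X_j})\otimes L^{-n})$.
The sheaf $\mathcal H^{j-1}(\omega^\bullet_{X_j})$ is zero, because
$X_j$ has depth at least $2$ at its closed points.
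\end{proof}

The following vanishing theorem is the core of the argument. It makes
no assumption on the singularities of $X$ beyond normality and the
condition on $\omega_X$.

\begin{proposition}\label{Vanish}
Suppose that $\omega_X\cong L^{-c}$ with $c\ge1$, and that
$r\le c+3$. Then $X$ is Cohen--Macaulay, and $H^i(X,L^n)=0$ for all
$i\ge1$ and $n\ge-c$.
\end{proposition}

\begin{proof}
We use induction on $r$. Let $U=\Spec R\setminus\{\mm\}$ and
$\pp\in U$. Either $I\not\subset\pp$, and $\pi$ is an isomorphism
over $R_\pp$, or the induction hypothesis applies to $IR_\pp$. (For
$r=2$ only the first case occurs.) So $X\setminus F$ is
Cohen--Macaulay, and $\mathbf R\pi_*L^n$ restricts to $\OO_U$ on $U$
for $-c\le n\le0$. Since $\depth R=r$, we have $H^i(U,\OO_U)=0$ for
$1\le i\le r-2$. By flat base change, $X_r\setminus F$ is
Cohen--Macaulay and
\begin{equation}\label{punctured}
H^i(X_r\setminus F,L^n)=0\qquad
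\text{for } 1\le i\le r-2,\ \ -c\le n\le0.
\end{equation}
As $R'$ is faithfully flat over $R$, it suffices to prove the
proposition for $X_r$.

\emph{The vanishing.} Put $e_j=r-j-c$, so that
$\omega_{X_j}\cong L^{e_j}$. We show by induction on $j=2,\dots,r$
that
\begin{equation}\label{claim}
H^i(X_j,L^n)=0\qquad\text{for } i\ge1,\ \ n\ge e_j.
\end{equation}
For $j=2$ this is Lemma \ref{Surface}(a). Let $j\ge3$. By
\eqref{restrict} and \eqref{claim} for $j-1$, the map
$$
H^i(X_j,L^{n-1})\to H^i(X_j,L^n),\qquad n\ge e_j+1,
$$
is surjective for $i=1$ and bijective for $i\ge2$. Serre vanishing
now gives \eqref{claim} for $i\ge2$. For $i=1$ we only need
$H^1(X_j,L^{e_j})=0$.

Consider the exact sequence
$$
H^1_F(X_j,L^{e_j})\to H^1(X_j,L^{e_j})\to H^1(X_j\setminus F,L^{e_j}).
$$
The bound on $r$ implies $e_j\le r-3-c\le0$. So the left term
vanishes by Lemma \ref{Surface}(b). For the right term, resolve
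$L^{e_j}|_{X_j}$ on $X_r$ by the Koszul complex of
$a_1,\dots,a_{r-j}$. Its $p$th term, $0\le p\le r-j$, is a direct sum
of copies of $L^{e_j-p}$. Since $-c\le e_j-p\le0$ and
$1\le 1+p\le r-2$, we have $H^{1+p}(X_r\setminus F,L^{e_j-p})=0$ by
\eqref{punctured}. Hence the right term vanishes as well, and
\eqref{claim} is proved. The case $j=r$ is the asserted vanishing.

\emph{The Cohen--Macaulay property.} Let $C$ be the cone of
$\omega_{X_r}\to\omega^\bullet_{X_r}$. Its cohomology sheaves lie in
positive degrees, and its support $Z$ is the locus where $X_r$ is not
Cohen--Macaulay. We know that $Z\subset F$, and normality gives
$\dim Z\le r-3\le c$.

Let $0\le n\le c$. By \eqref{claim}, the complex
$\mathbf R\Gamma(X_r,\omega_{X_r}\otimes L^n)$ is concentrated in
degree $0$, and $\mathbf R\Gamma(X_r,L^{-n})=R'$. Duality then gives
$$
\mathbf R\Gamma(X_r,\omega^\bullet_{X_r}\otimes L^n)
=\mathbf R\Hom_{R'}(\mathbf R\Gamma(X_r,L^{-n}),R')=R'.
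$$
It follows that $\HH^i(X_r,C\otimes L^n)=0$ for $i\ge1$. For $i\le0$
this group vanishes because $C$ lives in positive degrees. Thus
\begin{equation}\label{acyclic}
\mathbf R\Gamma(X_r,C\otimes L^n)=0
\end{equation}
for the $c+1$ consecutive values $n=0,\dots,c$.

The residue field of $R'$ is infinite and $\dim Z\le c$, so there are
$c+1$ sections of $L$ without a common zero on $Z$. Their Koszul
complex becomes exact after tensoring with $C$. Therefore
\eqref{acyclic} holds for $n$ as soon as it holds for
$n-1,\dots,n-c-1$, and so it holds for all $n\ge0$. For $n\gg0$ the
sheaf $\mathcal H^i(C)\otimes L^n$ is generated by its global
sections, and these are $\HH^i(X_r,C\otimes L^n)=0$. Hence $C=0$.
\end{proof}

We return to an arbitrary regular domain and come to the main result.

\begin{theorem}\label{main}
Let $R$ be a regular domain and $I$ an ideal of height at least $2$
for which $\Rees$ is finite over $R[IT]$.
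\begin{itemize}
\item[(a)] Suppose that $R$ is local, that $k_i=cd_i$ for an integer
$c$ and all $i$, and that $\dim R\le c+3$. Then $\Rees$ is
Cohen--Macaulay, and both $\ERees$ and
$G=\bigoplus_{n\ge0}\overline{I^n}/\overline{I^{n+1}}$ are
Gorenstein.
\item[(b)] Suppose that $\dim R\le4$. Then $\Rees$ is Gorenstein if
and only if $d_i=k_i$ for all $i$, and $\ERees$ is Gorenstein if and
only if it is quasi-Gorenstein.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $r=\dim R$ and $\MM=\mm+\Rees_+$. By Corollary \ref{QG}(c),
Proposition \ref{Vanish} applies. We use the graded exact sequence of
Sancho de Salas (see \cite{Li3}),
$$
\cdots\to H^i_\MM(\Rees)\to\bigoplus_{n\ge0}H^i_\mm(\overline{I^n})\to
\bigoplus_{n\in\ZZ}H^i_F(X,L^n)\to H^{i+1}_\MM(\Rees)\to\cdots.
$$
For $n\ge0$ we have $\mathbf R\Gamma(X,L^n)=\overline{I^n}$. So the
middle map is bijective in degree $n$ for all $i$, and
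$H^i_\MM(\Rees)_n=0$. For $n<0$ we obtain, by \eqref{dual},
$$
H^{i+1}_\MM(\Rees)_n\cong H^i_F(X,L^n)\cong H^{r-i}(X,L^{-c-n})^\vee,
$$
which is zero for $i<r$. As $\dim\Rees_\MM=r+1$, the algebra $\Rees$
is Cohen--Macaulay.

The passage to $\ERees$ is well known and works in every dimension.
The exact sequences
$$
0\to\Rees_+\to\Rees\to R\to0,\qquad
0\to\Rees_+(1)\to\Rees\to G\to0
$$
show that $\depth_\MM\Rees_+=r+1$ and then that
$\depth_\MM G\ge r=\dim G$. So $G=\ERees/T^{-1}\ERees$ is
Cohen--Macaulay, and hence so is $\ERees$. By Corollary \ref{QG}(c),
$\ERees$ is Gorenstein, and therefore $G$ is too.

(b) We may assume that $R$ is local. Since $c\ge1$, the bound in (a)
holds automatically. Now combine (a) with Corollary \ref{QG}.
\end{proof}

\section{Examples in dimension five}

Both examples below satisfy $d_i=k_i$, and in both $\ERees$ is not
Cohen--Macaulay. By the proof of Theorem \ref{main}(a), $\Rees$ is
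then not Cohen--Macaulay either. The ideals are graded ideals of
polynomial rings, so these failures persist after localization at the
irrelevant maximal ideal.

The first example has adic Rees valuations. Let $K$ be a field
containing a primitive third root of unity, let $A=K[x,y,z]$, and set
\begin{align*}
\fa&=\bigl(x(y^3-z^3),\ y(z^3-x^3),\ z(x^3-y^3)\bigr),\\
\delta&=(y^3-z^3)(z^3-x^3)(x^3-y^3).
\end{align*}
The ideal $\fa$ is generated by the maximal minors of
$$
\begin{pmatrix}x^2&y^2&z^2\\ yz&zx&xy\end{pmatrix}.
$$
By the Hilbert--Burch theorem, $A/\fa$ is Cohen--Macaulay with
$h$-vector $(1,2,3,4,2)$. Its zero set in $\PP^2$ consists of the
three coordinate points and the nine points with $x^3=y^3=z^3$. Hence
$\fa=\qq_1\cap\dots\cap\qq_{12}$ is the radical ideal of these twelve
points. Together with the nine lines $\delta=0$ they form the dual
Hesse configuration: each line contains four of the points, and each
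point lies on three of the lines. We write
$\fa^{(n)}=\bigcap\qq_i^n$, with $\fa^{(n)}=A$ for $n\le0$.

Nagel and Seceleanu \cite{NS} proved that the symbolic Rees algebra
of $\fa$ is Noetherian. We need its generators, and we need to know
that the extended symbolic Rees algebra is not Cohen--Macaulay. (In
positive characteristic, Noetherian symbolic Rees algebras that are
not Cohen--Macaulay were found by Morimoto and Goto \cite{MG}.)

\begin{lemma}\label{Fermat}
\begin{itemize}
\item[(a)] $\fa^{(n)}=\delta\,\fa^{(n-3)}+\fa^{n-2}\fa^{(2)}$ for all
$n\ge3$.
\item[(b)] The ring $\cS=\bigoplus_{n\in\ZZ}\fa^{(n)}T^n$ is not
Cohen--Macaulay.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A form in $\fa^{(n)}$ of degree less than $4n$ vanishes on the
nine lines by B\'ezout's theorem, so it lies in
$\delta\,\fa^{(n-3)}$. In particular, $\fa^{(2)}$ contains no nonzero
form of degree less than $8$.

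For the remaining degrees, let $Y$ be the blowup of the twelve
points. As $\fa$ is locally a complete intersection on $\PP^2$, the
columns of the syzygy matrix cut out $Y$ in $\PP^2\times\PP^2$. So
$Y$ is a complete intersection of two forms of bidegree $(2,1)$, and
its ideal sheaf $\cJ$ has the resolution
$$
0\to\OO(-4,-2)\to\OO(-2,-1)^2\to\cJ\to0.
$$
Let $i,n\ge0$. The space $H^0(Y,\OO(i,n))$ is the component of degree
$4n+i$ of $\fa^{(n)}$, and the sections coming from
$\PP^2\times\PP^2$ form the corresponding component of $\fa^n$. By
the K\"unneth formula the quotient is
$$
H^1(\cJ(i,n))\cong H^2(\OO(i-4,n-2))\cong
H^2(\PP^2,\OO(i-4))\otimes H^0(\PP^2,\OO(n-2)).
$$
For fixed $i$, the direct sum of these spaces over $n$ is generated
in degree $n=2$ as a module over the coordinate ring of the second
factor. That ring acts through the three generators of $\fa$. So all
forms of degree at least $4n$ in $\fa^{(n)}$ lie in
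$\fa^{n-2}\fa^{(2)}$.

(b) By (a), $\cS$ is an affine domain, and it has dimension $4$.
After enlarging $K$ we can choose a linear form $\lambda$ that
vanishes at none of the twelve points. It is regular on
$\Gamma=\cS/T^{-1}\cS=\bigoplus_{n\ge0}\fa^{(n)}/\fa^{(n+1)}$. If
$\cS$ were Cohen--Macaulay, every nonzero cyclic submodule of
$\Gamma/\lambda\Gamma$ would have dimension $2$.

The ring $A/(\fa,\lambda)$ is nonzero in degree $4$ and zero in
degree $5$. Choose a quartic $h\notin(\fa,\lambda)$. The ring
$A/(\fa^{(2)},\lambda)$ has length $12\cdot3=36$. In degrees at most
$7$ it agrees with $A/(\lambda)$, and these degrees already
contribute $1+2+\dots+8=36$. So it vanishes from degree $8$ on, and
$$
h\fa\subset(\fa^{(2)},\lambda)\cap\fa=\fa^{(2)}+\lambda\fa.
$$
Thus the nonzero class of $h$ in $\Gamma/\lambda\Gamma$ is
annihilated by $x,y,z$ and by $\fa T$. By (a), the ring
$\Gamma/(x,y,z,\fa T)$ is a finite module over $K[\delta T^3]$. So
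$h$ generates a submodule of dimension at most $1$, and $\cS$ is not
Cohen--Macaulay.
\end{proof}

\begin{theorem}\label{Hesse}
Let $R=K[x,y,z,s_1,s_2]$, $\pp_i=\qq_iR+(s_1,s_2)$, and
$I=\pp_1^3\cap\dots\cap\pp_{12}^3$. Then $I$ is normal, its Rees
valuations are the $\pp_i$-adic valuations, and $d_i=\htt\pp_i-1$ for
all $i$. Nevertheless $\Rees$ is not Cohen--Macaulay, and so it is
not Gorenstein.
\end{theorem}

\begin{proof}
For $n\ge0$ we have
$$
J_n:=\bigcap_i\pp_i^n=\sum_{j=0}^n\fa^{(n-j)}(s_1,s_2)^j.
$$
Give weight $1$ to $s_1$, $s_2$ and the elements of $\fa$, weight $2$
to the elements of $\fa^{(2)}$, and weight $3$ to $\delta$. By Lemma
\ref{Fermat}(a), $J_{3n}$ is generated by products of total weight
$3n$ with at most one factor of weight $2$. Such a product splits
into $n$ subproducts of weight $3$. Hence $I^n=J_{3n}$. By Lemma
\ref{Classes}(c), $I$ is normal and its Rees valuations are among the
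$\pp_i$-adic ones, with $d_i=3=\htt\pp_i-1$. All twelve occur,
because the $\pp_i$ are the minimal primes of $I$.

With $J_n=R$ for $n<0$, the ring $\bigoplus_{n\in\ZZ}J_nT^n$ is the
polynomial ring $\cS[S_1,S_2]$ in the variables $S_j=s_jT$, and
$\ERees$ is its third Veronese subring. Therefore
$$
\ERees[S_1^{-3}]=\cS'[S_2/S_1,\,S_1^{3},\,S_1^{-3}],\qquad
\cS'=\bigoplus_{n\in\ZZ}\cS_nS_1^{-n}\cong\cS.
$$
By Lemma \ref{Fermat}(b), this ring is not Cohen--Macaulay.
\end{proof}

Adjoining variables to $R$ and extending $I$ gives such examples in
every dimension at least $5$.

The second example is primary to a maximal ideal and exists over an
arbitrary field $K$. Let
$$
R=K[x_1,x_2,y_1,y_2,w],\qquad f=x_1x_2(x_1+x_2),\qquad
g=y_1y_2(y_1+y_2).
$$
For each linear factor $\ell$ of $f$, choose another linear factor
$\ell'$ of $f$. Let $v_\ell$ be the monomial valuation with weights
$4,1,2,2,4$ in the coordinates $\ell,\ell',y_1,y_2,w$. For the three
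linear factors of $g$, define $v_\ell$ in the same way, with the
roles of $x$ and $y$ exchanged. Put
$$
J_n=\{h\in R: v_\ell(h)\ge n\text{ for all six }\ell\},\qquad I=J_{12}.
$$
The ideal $I$ is primary to $\mm=(x_1,x_2,y_1,y_2,w)$.

\begin{theorem}\label{Primary}
\begin{itemize}
\item[(a)] The ideal $I$ is normal. The algebras $\Rees$ and $\ERees$
are quasi-Gorenstein, but not Cohen--Macaulay.
\item[(b)] The extended Rees algebra of $I\bar R$ over the
two-dimensional complete intersection $\bar R=R/(f^2,g^2,w^3)$ is
quasi-Gorenstein, but not Cohen--Macaulay.
\end{itemize}
\end{theorem}

\begin{proof}
The ideals $J_n$ are homogeneous for the three degrees in $x$, $y$
and $w$. If $h$ has tridegree $(\alpha,\beta,\gamma)$, then
$$
v_\ell(h)=\begin{cases}
\alpha+2\beta+4\gamma+3\ord_\ell h,&\ell\mid f,\\
2\alpha+\beta+4\gamma+3\ord_\ell h,&\ell\mid g.
\end{cases}
$$
In a fixed tridegree, membership in $J_n$ therefore amounts to
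divisibility by a certain product $f^ig^j$. It follows that $J_n$ is
spanned over $K$ by the elements $f^ig^jw^\gamma\mu\nu$, where $\mu$
is a monomial in $x_1,x_2$, $\nu$ is a monomial in $y_1,y_2$, and
\begin{equation}\label{span}
6i+6j+4\gamma+\min(\deg\mu+2\deg\nu,\ 2\deg\mu+\deg\nu)\ge n.
\end{equation}
Equivalently, $J_n$ is spanned by the products of total weight at
least $n$ in the following factors: $x_p$ and $y_q$, of weight $1$;
$x_py_q$, of weight $3$; $w$, of weight $4$; and $f$ and $g$, of
weight $6$.

We claim that a product of weight at least $24$ has a subproduct of
weight exactly $12$. This is clear if there are three factors of
weight $4$, or if the factors of weights $3$ and $6$ have total
weight at least $12$. Otherwise there are at least $24-8-9=7$ factors
of weight $1$. Among the subproducts of weight at most $12$ that use
only the heavier factors, take one of largest weight. Either it
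contains all the heavier factors, or its weight is at least $7$. In
both cases there are enough factors of weight $1$ to bring the weight
up to $12$. This proves the claim.

It follows that $I^n=J_{12n}$. By Lemma \ref{Classes}(c), $I$ is
normal and its Rees valuations are among the $v_\ell$, with $d_i=12$.
Proposition \ref{Disc}(c) gives $k_i=4+1+2+2+4-1=12$. So $\Rees$ and
$\ERees$ are quasi-Gorenstein by Theorem \ref{Formula}.

To compute local cohomology we realize $\ERees$ as a diagonal
subalgebra of a complete intersection. The method is that of Goto and
Watanabe \cite{GW} for Segre products. Let
$$
B=K[U_1,X_1,X_2,Z_1,U_2,Y_1,Y_2,Z_2,W]\big/
\bigl(U_1^3Z_1-f(X),\ U_2^3Z_2-g(Y)\bigr),
$$
with the bigrading
$$
\begin{array}{c|cccccc}
 &U_1&U_2&X_p&Y_q&Z_1,Z_2&W\\ \hline
\deg&(-1,0)&(0,-1)&(1,2)&(2,1)&(6,6)&(4,4).
\end{array}
$$
The ring $B$ also has a positive grading, in which the $U$'s and
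$Z$'s have degree $3$, the $X$'s and $Y$'s have degree $4$, and $W$
has degree $1$. Graded duals are taken with respect to all these
degrees. The two defining equations, together with $Z_1^2$, $Z_2^2$,
$W^3$ and $U_1U_2$, have a zero set of dimension $3$ in affine
$9$-space. So these six polynomials form a regular sequence in any
order.

In particular $B$ embeds into
$B[(U_1U_2)^{-1}]=R[U_1^{\pm1},U_2^{\pm1}]$, where
$$
x_p=X_pU_1U_2^2,\qquad y_q=Y_qU_1^2U_2,\qquad w=W(U_1U_2)^4.
$$
Then $f=Z_1(U_1U_2)^6$ and $g=Z_2(U_1U_2)^6$. The monomials of
bidegree $(n,n)$ are exactly the elements
$f^ig^jw^\gamma\mu\nu\,(U_1U_2)^{-n}$ that satisfy \eqref{span}.
Hence
$$
\ERees=\bigoplus_{n\in\ZZ}B_{(12n,12n)},\qquad T=(U_1U_2)^{-12}.
$$

The elements $f^2T=Z_1^2$, $g^2T=Z_2^2$ and $w^3T=W^3$ of $\ERees$
form a regular sequence on $B$, and hence on its direct summand
$\ERees$. Put $\bar B=B/(Z_1^2,Z_2^2,W^3)$ and
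$$
S=\ERees/(f^2T,g^2T,w^3T)=\bigoplus_{n\in\ZZ}\bar B_{(12n,12n)}.
$$
Since $T^{-1}$ is regular on $S$, this ring embeds into
$\bar R[T,T^{-1}]$. So it is the extended Rees algebra of $I\bar R$.
Both parts of the theorem follow once we show that $S$ is
quasi-Gorenstein but not Cohen--Macaulay.

We have $\bar B=B_1\otimes_KB_2\otimes_KB_3$, where
$$
B_1=K[U_1,X_1,X_2,Z_1]/(U_1^3Z_1-f(X),\,Z_1^2),
$$
$B_2$ is defined analogously, and $B_3=K[W]/(W^3)$. These are graded
complete intersections of dimensions $2$, $2$ and $0$. The only
nonzero local cohomology module of each of them is a shift of its
graded dual. The bidegree of the socle is the sum of the bidegrees of
the equations minus the sum of the bidegrees of the variables, and
this is $(8,8)$ in all three cases.

Let $\nn_1=(U_1,X_1,X_2)$ and $\nn_2=(U_2,Y_1,Y_2)$. Then
$H^i_{\nn_1}(\bar B)=H^i_{\nn_2}(\bar B)=0$ for $i\ne2$, and
$H^i_{\nn_1+\nn_2}(\bar B)=0$ for $i\ne4$. By the Mayer--Vietoris
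sequence, the only nonzero local cohomology modules with support in
$\nn_1\nn_2$ are
\begin{equation}\label{MV}
H^2_{\nn_1\nn_2}(\bar B)=H^2_{\nn_1}(\bar B)\oplus H^2_{\nn_2}(\bar B),
\qquad
H^3_{\nn_1\nn_2}(\bar B)=H^4_{\nn_1+\nn_2}(\bar B).
\end{equation}

Let $\NN$ be the irrelevant maximal ideal of $S$ for the positive
grading. A monomial whose bidegree has equal components has the same
degree in $U_1,X_1,X_2$ as in $U_2,Y_1,Y_2$. So a nonconstant
monomial of $S$ lies in $\nn_1\nn_2$ or is nilpotent. Conversely, the
twelfth powers of the generators of $\nn_1\nn_2$ lie in $\NN$. Thus
$\NN\bar B$ and $\nn_1\nn_2$ have the same radical, and $H^i_\NN(S)$
is the part of $H^i_{\nn_1\nn_2}(\bar B)$ in the bidegrees
$(12n,12n)$.

The module $H^4_{\nn_1+\nn_2}(\bar B)$ is the graded dual of $\bar B$
with socle in bidegree $(24,24)$. By \eqref{MV}, $H^3_\NN(S)$ is a
shift of the graded dual of $S$. Hence $\dim S=3$ and
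$\omega_S\cong S$. On the other hand, let $\theta$ generate the socle
of $H^2_{\nn_1}(B_1)$. Then
$$
0\ne\theta\otimes1\otimes W\in
H^2_{\nn_1}(B_1)\otimes B_2\otimes B_3=H^2_{\nn_1}(\bar B),
$$
and this element has bidegree $(12,12)$. So $H^2_\NN(S)\ne0$, and $S$
is not Cohen--Macaulay.
\end{proof}

\begin{corollary}\label{Sharp}
For every $c\ge1$ there is a regular local ring of dimension $c+4$
with a normal ideal, primary to the maximal ideal, such that
$k_i=cd_i$ for all $i$ and $\ERees$ is not Cohen--Macaulay.
\end{corollary}

\begin{proof}
Start from Theorem \ref{Primary}(a), adjoin variables
$z_1,\dots,z_{c-1}$, and replace $I$ by $I+(z_1,\dots,z_{c-1})$. The
new extended Rees algebra is a polynomial ring over the old one in
the elements $z_jT$, so it is not Cohen--Macaulay. The powers of the
new ideal are defined by the monomial extensions of the $v_\ell$ with
$v_\ell(z_j)=12$. Lemma \ref{Classes}(c) and Proposition
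\ref{Disc}(c) give normality, $d_i=12$ and $k_i=12c$. Finally,
localize at the origin.
\end{proof}

\begin{remark}
By Corollary \ref{Sharp}, the bound $\dim R\le c+3$ in Theorem
\ref{main} is optimal for every $c$. After localization at $\mm$,
both parts of Theorem \ref{Primary} are counterexamples to
\cite[Question 4.11]{HKU}. The dimension in part (b) cannot be
lowered, since quasi-Gorenstein rings of dimension $2$ are
Cohen--Macaulay. The dimension in part (a) cannot be lowered for
normal ideals in regular rings, by Theorem \ref{main}(b). We make no
claim about non-normal Rees algebras over regular rings of dimension
$3$ or $4$.
\end{remark}

\begin{thebibliography}{HKU}

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay
rings}, rev. ed., Cambridge University Press, 1998.

\bibitem[BR]{BR} W. Bruns and G. Restuccia, \emph{Canonical modules
of Rees algebras}, J. Pure Appl. Algebra \textbf{201} (2005),
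189--203. Numbering as in arXiv:math/0208217.

\bibitem[GW]{GW} S. Goto and K. Watanabe, \emph{On graded rings, I},
J. Math. Soc. Japan \textbf{30} (1978), 179--213.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Residues and duality}, Lecture
Notes in Math. 20, Springer, 1966.

\bibitem[HKU]{HKU} W. Heinzer, M.-K. Kim and B. Ulrich, \emph{The
Gorenstein and complete intersection properties of associated graded
rings}, J. Pure Appl. Algebra \textbf{201} (2005), 264--283.

\bibitem[HV]{HV} J. Herzog and W. V. Vasconcelos, \emph{On the
divisor class group of Rees algebras}, J. Algebra \textbf{93} (1985),
182--188.

\bibitem[HH]{HH} S. Huckaba and C. Huneke, \emph{Powers of ideals
having small analytic deviation}, Amer. J. Math. \textbf{114} (1992),
367--403.

\bibitem[HS]{HS} E. Hyry and K. E. Smith, \emph{On a non-vanishing
conjecture of Kawamata and the core of an ideal}, Amer. J. Math.
\textbf{125} (2003), 1349--1410.

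\bibitem[It]{It} S. Itoh, \emph{Integral closures of ideals generated
by regular sequences}, J. Algebra \textbf{117} (1988), 390--401.

\bibitem[Ki]{Ki} Y. Kim, \emph{Quasi-Gorensteinness of extended Rees
algebras}, J. Commut. Algebra \textbf{9} (2017), no.~4;
arXiv:1309.4019.

\bibitem[Li1]{Li1} J. Lipman, \emph{Desingularization of
two-dimensional schemes}, Ann. of Math. \textbf{107} (1978),
151--207.

\bibitem[Li2]{Li2} J. Lipman, \emph{Adjoints of ideals in regular
local rings}, Math. Res. Lett. \textbf{1} (1994), 739--755.

\bibitem[Li3]{Li3} J. Lipman, \emph{Cohen--Macaulayness in graded
algebras}, Math. Res. Lett. \textbf{1} (1994), 149--157.

\bibitem[LS]{LS} J. Lipman and A. Sathaye, \emph{Jacobian ideals and
a theorem of Brian\c con--Skoda}, Michigan Math. J. \textbf{28}
(1981), 199--222.

\bibitem[Ma]{Ma} H. Matsumura, \emph{Commutative ring theory},
Cambridge University Press, 1986.

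\bibitem[MG]{MG} M. Morimoto and S. Goto, \emph{Non-Cohen--Macaulay
symbolic blow-ups for space monomial curves}, Proc. Amer. Math. Soc.
\textbf{116} (1992), 305--311.

\bibitem[NS]{NS} U. Nagel and A. Seceleanu, \emph{Ordinary and
symbolic Rees algebras for ideals of Fermat point configurations},
J. Algebra \textbf{468} (2016), 80--102.

\bibitem[Re]{Re} D. Rees, \emph{A note on analytically unramified
local rings}, J. London Math. Soc. \textbf{36} (1961), 24--28.

\bibitem[TW]{TW} M. Tomari and K. Watanabe, \emph{Filtered rings,
filtered blowing-ups and normal two-dimensional singularities with
``star-shaped'' resolution}, Publ. Res. Inst. Math. Sci. \textbf{25}
(1989), 681--740.

\end{thebibliography}

\end{document}
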